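\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Linearity of 2-local triple homomorphisms]{Linearity of 2-local triple homomorphisms and 2-local isometries between arbitrary JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every 2-local triple homomorphism between arbitrary JB$^*$-triples is linear, and hence a triple homomorphism. This solves two problems posed in 2014 by Burgos, Fern\'andez-Polo, Garc\'es and Peralta. The solution comes from a stronger statement in which no interpolating maps appear: a homogeneous, nonexpansive mapping between JB$^*$-triples which preserves cubes is linear. Consequently, every 2-local isometry between JB$^*$-triples, and in particular between non-unital C$^*$-algebras, is linear. We obtain the corresponding conclusions when the interpolating maps are only real linear. We also show that a closed subspace of a JB$^*$-triple is a nonexpansive retract if and only if it is the range of a contractive linear projection.
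\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In 1980, S. Kowalski and Z. S{\l}odkowski discovered that linearity can be moved from the hypotheses of the Gleason--Kahane--\.{Z}elazko theorem to its conclusion. If $f$ is a complex function on a complex Banach algebra such that $f(0)=0$ and $f(x)-f(y)$ always lies in the spectrum of $x-y$, then $f$ is linear and multiplicative \cite{KS80}. P. \v{S}emrl \cite{Sem97} turned this phenomenon into a general question. Given a class $\mathcal{S}$ of maps from $E$ to $F$, a mapping $\Phi:E\to F$ is said to be \emph{2-locally in} $\mathcal{S}$ if for every $x,y\in E$ there exists $T\in\mathcal{S}$, depending on $x$ and $y$, with $T(x)=\Phi(x)$ and $T(y)=\Phi(y)$. The identity $\Phi(x+y)=\Phi(x)+\Phi(y)$ involves three points, so the main difficulty is to decide whether such a mapping is additive.\smallskip

When $\mathcal{S}$ consists of all surjective complex linear isometries we speak of \emph{2-local isometries}. L. Moln\'ar proved that every 2-local isometry on $B(H)$, for a separable infinite dimensional Hilbert space $H$, is a surjective linear isometry \cite{Mol02}. M. Gy\H{o}ry obtained the same conclusion for $C_0(L)$ when $L$ is first countable and $\sigma$-compact \cite{Gy01}. A surjective linear isometry between C$^*$-algebras need not respect the product or the involution, but it preserves the triple product
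\begin{equation}\label{eq triple product}
\{x,y,z\}=\tfrac12\,(xy^*z+zy^*x).
\end{equation}
The natural framework is therefore that of JB$^*$-triples. This class contains all C$^*$-algebras, JB$^*$-algebras, Hilbert C$^*$-modules and Cartan factors, and by a theorem of W. Kaup its surjective linear isometries are exactly the triple isomorphisms \cite[Proposition 5.5]{Ka83}. A \emph{2-local triple homomorphism} is a mapping which is 2-locally in the class of all complex linear maps preserving triple products. The reference result is due to M. Burgos, F.J. Fern\'andez-Polo, J.J. Garc\'es and A.M. Peralta. It concerns JBW$^*$-triples, that is, JB$^*$-triples which are dual Banach spaces.

\begin{theorem}\label{t BFGP}{\rm\cite{BFGP15}}
Every 2-local triple homomorphism from a JBW$^*$-triple into a JB$^*$-triple is linear and a triple homomorphism.
\end{theorem}

The same authors asked whether every 2-local triple homomorphism between C$^*$-algebras is linear, and whether this holds between general JB$^*$-triples \cite[Problems 1.1 and 1.2]{BFGP15}. Several neighbouring questions have since been answered. J.C. Cabello and Peralta proved that 2-local $^*$-homomorphisms between arbitrary C$^*$-algebras are linear \cite{CP16}. Variants of the Kowalski--S{\l}odkowski theorem gave the linearity of 2-local isometries on uniform algebras and other function spaces \cite{LPWW19,Oi21}. M. Mori showed that a mapping which is 2-locally a surjective isometry, linear or not, is affine provided that the extreme points of the unit ball span a dense subspace \cite[Theorem 2.5]{Mori20}. This covers unital C$^*$-algebras, but the unit ball of a non-unital C$^*$-algebra has no extreme points. Very recently, Y. Tian and J. Xu settled the problems for weak-2-local derivations on all C$^*$-algebras and for 2-local algebra automorphisms of separable C$^*$-algebras \cite{TX26}. To the best of our knowledge, both problems in \cite{BFGP15} have remained open.\smallskip

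We answer them in the affirmative, with no restriction on the triples (see Corollary \ref{c 2-local}). The proof uses much less than the 2-local hypothesis. Theorem \ref{t main} asserts that a mapping $\Phi$ between JB$^*$-triples is a triple homomorphism as soon as it satisfies
$$\Phi(\lambda x)=\lambda\Phi(x),\qquad \|\Phi(x)-\Phi(y)\|\le\|x-y\|,\qquad \Phi\{x,x,x\}=\{\Phi(x),\Phi(x),\Phi(x)\}$$
for all $x,y$ and all $\lambda\in\CC$. None of these conditions can be dropped, and the Lipschitz constant $1$ cannot be replaced by any larger number (Remark \ref{r sharp}). It follows that all 2-local isometries between JB$^*$-triples are linear. In Theorem \ref{t real linear} we prove real linearity when the interpolating homomorphisms or isometries are only real linear.\smallskip

Our use of coefficients to test linearity follows Peralta's Wigner and Tingley type theorems for minimal tripotents \cite{PeTTP,Pe23}. There, the \emph{triple transition pseudo-probability} from a minimal tripotent $v$ to a minimal tripotent $e$ is the coefficient $\varphi_e(v)$ of $v$ along $e$, defined by $P_2(e)v=\varphi_e(v)e$. If $\Phi$ preserves these numbers, then the coefficients of $\Phi(v)$ along the values of $\Phi$ depend linearly on $v$, and for bijections this produces a linear extension \cite[Theorem 2.3]{PeTTP}. Two further ideas in \cite{Pe23} resemble steps of our proof. The coefficients can be recovered from the metric, by comparing the distances to $\pm e$ and $\pm ie$ \cite[Theorem 3.8]{Pe23}. Moreover, the vanishing of suitable coefficients can be promoted to orthogonality by means of the Peirce rules \cite[Theorem 3.2]{Pe23}.\smallskip

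A general JB$^*$-triple may contain no non-zero tripotent. We shall therefore replace the scalar $\varphi_{\Phi(e)}(\Phi(v))$ by the vector $P_2(r)\Phi(y)$, where $r$ is the range tripotent of $\Phi(x)$ in the bidual. The metric and the action of the unit circle force these vector coefficients to be linear in $y$ (this rests on Proposition \ref{p scalar}). We then show that a Lipschitz mapping with linear coefficients is linear (Proposition \ref{p Wigner}). The reason is that its $\overline{\partial}$-derivative has zero coefficients, hence is orthogonal to the value of the mapping, and finally is orthogonal to itself.\smallskip

Some classical devices also enter the proofs. Deducing linearity from the Cauchy--Riemann equations for a Lipschitz map is the method of \cite{KS80}. Limits at infinity along a ray are familiar from the theory of non-surjective isometries \cite{Fig68}. The separation of real and imaginary parts in Proposition \ref{p scalar} is close to an argument in \cite{CP16}.\smallskip

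Proposition \ref{p scalar} has a purely metric application. J. Lindenstrauss proved that a Lipschitz retraction onto a subspace which is a dual Banach space can be replaced by a linear projection, and that this fails for general subspaces \cite{Lin64}. We show in Theorem \ref{t retracts} that, for nonexpansive retractions defined on a JB$^*$-triple, no assumption on the subspace is needed.

\section{Background and state-of-the-art}\label{s background}

We collect here the notions and known results on which the proofs depend. Spaces and linear maps are complex unless we say otherwise, and $\TT$ is the unit circle. A mapping is \emph{nonexpansive} if it is $1$-Lipschitz, and \emph{homogeneous} if it commutes with multiplication by all complex scalars.\smallskip

A \emph{JB$^*$-triple} \cite{Ka83} is a Banach space $E$ with a continuous product $\{\cdot,\cdot,\cdot\}$, conjugate linear in the second variable and bilinear and symmetric in the other two, such that the operators $L(a,b)x=\{a,b,x\}$ satisfy:
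\begin{enumerate}[{\rm(a)}]
\item $[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\})$;
\item $L(a,a)$ is hermitian and its spectrum lies in $[0,\infty)$;
\item $\|\{a,a,a\}\|=\|a\|^3$.
\end{enumerate}
We write $Q(a)x=\{a,x,a\}$, and we call $a^{[3]}=\{a,a,a\}$ the \emph{cube} of $a$. By polarization, a linear map which preserves cubes is a triple homomorphism. Triple homomorphisms are contractive, and the injective ones are isometric \cite[Lemma 1]{BDH88}. The space $\ell_\infty(E)$ is a JB$^*$-triple for the coordinatewise product. The bidual $E^{**}$ is a JBW$^*$-triple containing $E$ as a subtriple \cite{Din86}, and the product of a JBW$^*$-triple is separately weak$^*$ continuous \cite{BT86}.\smallskip

Elements $a,b$ are \emph{orthogonal}, written $a\perp b$, when $L(a,b)=0$. By \cite[Lemma 1]{BFGMP08},
\begin{equation}\label{eq orthogonality}
L(a,b)=0\iff L(b,a)=0\iff \{a,a,b\}=0 .
\end{equation}

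A \emph{tripotent} is an element $e$ with $e^{[3]}=e$. It induces the Peirce decomposition $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $L(e,e)$ acts as $k/2$ on $E_k(e)$. The associated projections $P_k(e)$ are contractive, and they are weak$^*$ continuous in a JBW$^*$-triple. The \emph{Peirce rules} state that
$$\{E_j(e),E_k(e),E_l(e)\}\subseteq E_{j-k+l}(e),\qquad E_2(e)\perp E_0(e),$$
where $E_m(e)=\{0\}$ for $m\notin\{0,1,2\}$. We shall use two of their consequences:
\begin{equation}\label{eq Peirce 1}
P_2(e)\{x,y,z\}=0\quad\hbox{for all } x\in E_0(e),\ y,z\in E,
\end{equation}
\begin{equation}\label{eq Peirce 2}
Q(a)=Q(a)P_2(e)\quad\hbox{for all } a\in E_2(e).
\end{equation}
For \eqref{eq Peirce 1}, note that a contribution to $E_2(e)$ can only come from $y\in E_0(e)$ and $z\in E_2(e)$, and in that case $y\perp z$.\smallskip

The space $E_2(e)$ is a JB$^*$-algebra with unit $e$, product $a\circ b=\{a,e,b\}$ and involution $a^*=Q(e)a$. If $M$ is a JBW$^*$-triple, then $M_2(e)$ is a JBW$^*$-algebra, so its normal states separate its points. Every norm-one $\varphi\in M_*$ has a \emph{support tripotent} $e$, for which $\varphi=\varphi P_2(e)$ and $\varphi$ is a faithful normal state of $M_2(e)$ \cite[Proposition 2]{FR85}.\smallskip

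The closed subtriple generated by $a\ne0$ can be identified with $C_0(\Omega)$, for some $\Omega\subseteq(0,\|a\|]$, in such a way that $a$ is the function $t\mapsto t$ \cite[Corollary 1.15]{Ka83}. In particular, $a$ has a unique cubic root $a^{[1/3]}$ in $E$. The iterated roots $a^{[1/3^n]}$ have norm $\|a\|^{1/3^n}$. They converge weak$^*$ in $E^{**}$ to the unit of $C_0(\Omega)^{**}$. This limit is the \emph{range tripotent} $r(a)$, and $a\in E^{**}_2(r(a))$.\smallskip

A tripotent $v\neq 0$ in a JBW$^*$-triple $M$ is \emph{minimal} if $M_2(v)=\CC v$. The formula $P_2(v)x=\varphi_v(x)v$ then defines a norm-one functional $\varphi_v\in M_*$, called a \emph{pure atom}. A JBW$^*$-triple is \emph{atomic} if it is an $\ell_\infty$-sum of Cartan factors, and in this case its pure atoms separate its points \cite{FR85,FR86}. Cartan factors of types 1, 2 and 3 are spaces of rectangular, antisymmetric and symmetric operators between Hilbert spaces, with the product \eqref{eq triple product}. Their minimal tripotents are partial isometries of rank one or two. Those of type 4 are isomorphic to Hilbert spaces, and those of types 5 and 6 are finite dimensional. The Cartan factors of rank one are the Hilbert spaces. For every JB$^*$-triple $F$, the bidual $F^{**}$ has a largest atomic $\ell_\infty$-summand, and the projection onto this summand is an isometric triple homomorphism on $F$ \cite[Propositions 1 and 2]{FR86}. Each weak$^*$ closed ideal of a JBW$^*$-triple is an $\ell_\infty$-summand \cite[Theorem 4.2]{Horn87}.\smallskip

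We can now locate the obstacle. In the setting of Theorem \ref{t BFGP}, the domain is the closed linear span of its tripotents. A general JB$^*$-triple has enough tripotents only in its bidual, and a nonlinear mapping has no bitranspose. The argument of \cite{CP16} does not require tripotents, but it needs an involution respected by all the interpolating maps, and triple homomorphisms provide none. Our first lemma supplies a substitute for the involution at each point of the unit sphere.

\section{Main result}

The following identity is well known. We include its short proof.

\begin{lemma}\label{l conjugation}
Let $E$ be a JB$^*$-triple, and let $u\in E$ and $\varphi\in E^*$ satisfy $\|u\|=\|\varphi\|=\varphi(u)=1$. Then $\varphi(Q(u)x)=\overline{\varphi(x)}$ for all $x\in E$.
\end{lemma}

\begin{proof}
Let $e\in E^{**}$ be the support tripotent of $\varphi$, and put $a=P_2(e)u$. Since $\|a\|\le1$ and $\varphi(a)=1$, we have $\varphi((e-a)^*\circ(e-a))=\varphi(a^*\circ a)-1\le0$. Faithfulness gives $a=e$, and then $P_1(e)u=0$ by \cite[Lemma 1.6]{FR85}. Thus $u-e\in E_0^{**}(e)$. By \eqref{eq Peirce 1} and \eqref{eq Peirce 2}, $P_2(e)Q(u)x=Q(e)x=(P_2(e)x)^*$. It remains to apply the state $\varphi$.
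\end{proof}

We can now show how the metric and the action of $\TT$ determine a scalar coefficient.

\begin{proposition}\label{p scalar}
Let $E$ be a JB$^*$-triple and let $f:E\to\CC$ be a nonexpansive function with $f(\omega x)=\omega f(x)$ for all $\omega\in\TT$ and $x\in E$. Suppose there is a sequence $(u_n)$ in the closed unit ball of $E$ such that $f(u_n)\to1$ and $f(tu_n)=tf(u_n)$ for all $n$ and all $t\ge0$. Then $f$ is linear.

In particular, a homogeneous nonexpansive function $f:E\to\CC$ satisfying $\sup_{\|x\|\le1}|f(x)|=1$ is linear.
\end{proposition}

\begin{proof}
Note that $f(0)=0$. Fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$. The function $(x_n)\mapsto\lim_{\mathcal{U}}f(x_n)$ on $\ell_\infty(E)$ is nonexpansive, commutes with $\TT$, and agrees with $f$ on constant sequences. It takes the value $t$ at $(tu_n)$ for each $t\ge0$. Replacing $E$ by $\ell_\infty(E)$, we may thus assume that there is $u\in E$ with
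$$\|u\|=1\quad\hbox{and}\quad f(tu)=t\quad(t\ge0).$$

For $t\ge0$ put $f_t(x)=f(tu+x)-t$. Each $f_t$ is nonexpansive and vanishes at $0$, so $|f_t(x)|\le\|x\|$. For $s>0$ we have $\re f((t+s)u+x)\le\re f(tu+x)+s$. Hence $t\mapsto\re f_t(x)$ is non-increasing, and it has a finite limit at infinity. The function
$$g(x)=\lim_{n,\,\mathcal{U}}f_n(x)$$
is nonexpansive and $g(0)=0$. Since $f_0=f$, it satisfies
\begin{equation}\label{eq g below f}
\re g(x)\le\re f(x)\qquad(x\in E).
\end{equation}

We shall first prove that
\begin{equation}\label{eq translation}
g(x+\lambda u)=g(x)+\lambda\qquad(x\in E,\ \lambda\in\CC).
\end{equation}
Let $s>0$ and $\delta_n=f(nu+x+su)-f(nu+x)$. Then $|\delta_n|\le s$, while
$$\re\delta_n=s+\re f_{n+s}(x)-\re f_n(x)\longrightarrow s.$$
So $\delta_n\to s$, which gives \eqref{eq translation} for $\lambda=s$, and therefore for all real $\lambda$. Next let $s\in\RR$ and $\omega_n=e^{is/n}$. The elements $\omega_n(nu+x)-(nu+x+isu)$ tend to zero in norm, and
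$$f(\omega_n(nu+x))-f(nu+x)=(\omega_n-1)(n+f_n(x))\longrightarrow is.$$
Consequently $f(nu+x+isu)-f(nu+x)\to is$. This proves \eqref{eq translation} for $\lambda=is$, and the general case follows.\smallskip

Let $S=\{\varphi\in E^*:\|\varphi\|=\varphi(u)=1\}$. Given $x,y\in E$, we deduce from \eqref{eq translation} that $|g(x)-g(y)+\lambda|\le\|x-y+\lambda u\|$ for every $\lambda\in\CC$. The assignment $u\mapsto1$, $x-y\mapsto g(x)-g(y)$ therefore defines a contractive functional on the span of $u$ and $x-y$. By the Hahn--Banach theorem,
\begin{equation}\label{eq numerical range}
g(x)-g(y)\in\{\varphi(x-y):\varphi\in S\}\qquad(x,y\in E).
\end{equation}

Consider the real subspace $H=\{h\in E:\varphi(h)\in\RR\hbox{ for all }\varphi\in S\}$. By Lemma \ref{l conjugation}, $H$ contains $\frac12(x+Q(u)x)$ and $\frac1{2i}(x-Q(u)x)$ for each $x\in E$. Hence $E=H+iH$. It follows from \eqref{eq numerical range} that
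\begin{equation}\label{eq directions}
g(x+\lambda h)-g(x)\in\lambda\RR\qquad(x\in E,\ h\in H,\ \lambda\in\CC).
\end{equation}
In particular, $p(h)=g(h)$ and $q(h)=-ig(ih)$ are real-valued functions on $H$. Taking $\lambda=i$ and $\lambda=1$ in \eqref{eq directions}, we get
$$g(h+ik)=p(h)+iq(k)\qquad(h,k\in H).$$
Now apply \eqref{eq directions} at the point $h+ik$, in a direction $l\in H$, with $\lambda=1+i$. We obtain
$$p(h+l)-p(h)=q(k+l)-q(k)\qquad(h,k,l\in H).$$
The choice $h=k=0$ gives $p=q$, and then the choice $k=0$ shows that $p$ is additive. Being continuous, $p$ is real linear. The formula $g(h+ik)=p(h)+ip(k)$ now shows that $g$ is complex linear.\smallskip

Finally, $f$ and $g$ are odd, so \eqref{eq g below f} applied to $\pm x$ gives $\re f=\re g$. Both functions commute with multiplication by $i$, and hence $f=g$.
\end{proof}

To pass from linear coefficients to a linear mapping we shall differentiate. Lipschitz maps with values in a JB$^*$-triple can be nowhere differentiable in norm. The next lemma shows that minimal tripotents provide enough Hilbertian components to overcome this difficulty.

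\begin{lemma}\label{l separable}
Every separable JB$^*$-triple $F$ is a subtriple of an atomic JBW$^*$-triple $M$ whose points are separated by countably many pure atoms. Moreover, for each minimal tripotent $v\in M$, the space $M_2(v)\oplus M_1(v)$ is isomorphic to a Hilbert space.
\end{lemma}

\begin{proof}
Regard $F$ as a weak$^*$ dense subtriple of the atomic part $A$ of $F^{**}$. Since $F$ is separable, some countable subset of $A_*$ separates its points. Let $Y$ be the smallest closed subspace of $A_*$ which contains this set and is invariant under the maps
$$\varphi\mapsto\varphi\{a,b,\cdot\}\quad\hbox{and}\quad\varphi\mapsto\overline{\varphi\{a,\cdot,b\}}\qquad(a,b\in F).$$
It suffices to let $a,b$ run through a countable dense subset of $F$, so $Y$ is separable. Its annihilator $J\subseteq A$ satisfies $\{F,F,J\}+\{F,J,F\}\subseteq J$. By separate weak$^*$ continuity, $J$ is a weak$^*$ closed ideal of $A$. Thus $A=J\oplus^\infty M$, where $M$ is the $\ell_\infty$-sum of the Cartan factors of $A$ which are not contained in $J$. As $F\cap J=\{0\}$, the projection onto $M$ is an injective triple homomorphism on $F$. The predual of $M$ is $Y$, so the set of pure atoms of $M$ has a countable norm dense subset. This subset separates the points of $M$.\smallskip

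A minimal tripotent $v$ belongs to one Cartan factor $C$ of $M$, and the remaining factors lie in $M_0(v)$. The last assertion is clear if $C$ has type 4, 5 or 6. Otherwise $v$ is a partial isometry of rank at most two, and every $x\in C_2(v)\oplus C_1(v)$ satisfies $x=vv^*x+(1-vv^*)xv^*v$. Such an $x$ has rank at most four, so its Hilbert--Schmidt norm lies between $\|x\|$ and $2\|x\|$.
\end{proof}

The following result is our vector-valued counterpart of the linearization of maps preserving triple transition pseudo-probabilities.

\begin{proposition}\label{p Wigner}
Let $X$ be a normed space, $F$ a JB$^*$-triple, and $\Phi:X\to F$ a Lipschitz mapping with $\Phi(0)=0$. Suppose that for each $x\in X$ the mapping $y\mapsto Q(\Phi(x))\Phi(y)$ is conjugate linear. Then $\Phi$ is linear.
\end{proposition}

\begin{proof}
Fix $a,b\in X$ and define a Lipschitz mapping $g:\CC\to F$ by $g(\lambda)=\Phi(a+\lambda b)$. We shall prove that
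\begin{equation}\label{eq affine}
g(\lambda)=(1-\lambda)g(0)+\lambda g(1)\qquad(\lambda\in\CC).
\end{equation}
This is enough: the case $a=0$ shows that $\Phi$ is homogeneous, and the case $\lambda=\frac12$ then shows that it is additive.\smallskip

The closed subtriple generated by $g(\CC)$ is separable. We embed it in a JBW$^*$-triple $M$ as in Lemma \ref{l separable}, and we choose minimal tripotents $v_n\in M$ whose pure atoms $\varphi_n$ separate the points of $M$. Put $\Pi_n=P_2(v_n)+P_1(v_n)$. Then $\varphi_n=\varphi_n\Pi_n$ and, by \eqref{eq Peirce 1},
\begin{equation}\label{eq compression}
\varphi_n\{x,y,z\}=\varphi_n\{\Pi_nx,y,\Pi_nz\}\qquad(x,y,z\in M).
\end{equation}
A Lipschitz map from $\RR^2$ into a Hilbert space is differentiable almost everywhere \cite[Proposition 6.41]{BL00}. So, for almost every $\lambda_0\in\CC$, all the maps $\Pi_ng$ are real differentiable at $\lambda_0$. We fix such a point and set
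$$c=g(\lambda_0),\qquad d_t(\zeta)=\frac{g(\lambda_0+t\zeta)-c}{t}\qquad(\zeta\in\CC,\ t>0).$$

For each $\zeta$ the quotients $d_t(\zeta)$ are bounded, and $\varphi_n(d_t(\zeta))$ converges as $t\to0$ for every $n$. Since the $\varphi_n$ separate points, $d_t(\zeta)$ has a unique weak$^*$ cluster point. It therefore converges weak$^*$ to some $D(\zeta)\in M$. The projections $\Pi_n$ are weak$^*$ continuous, so $\Pi_nD$ is the differential of $\Pi_ng$ at $\lambda_0$. In particular, $D$ is real linear and
\begin{equation}\label{eq norm convergence}
\|\Pi_nd_t(\zeta)-\Pi_nD(\zeta)\|\longrightarrow0\qquad(t\to0).
\end{equation}
Our goal is to show that the element $w=D(1)+iD(i)$ is zero.\smallskip

We first check that all the coefficients of $w$ vanish. We have
$$t\,\big(d_t(1)+id_t(i)\big)=g(\lambda_0+t)+ig(\lambda_0+it)-(1+i)g(\lambda_0),$$
and the same linear combination of the points $a+(\lambda_0+t)b$, $a+(\lambda_0+it)b$ and $a+\lambda_0b$ is zero. The hypothesis gives $Q(g(\mu))(d_t(1)+id_t(i))=0$ for every $\mu\in\CC$. Taking weak$^*$ limits,
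\begin{equation}\label{eq zero coefficients}
Q(g(\mu))w=0\qquad(\mu\in\CC).
\end{equation}

We next promote this to orthogonality. Apply \eqref{eq zero coefficients} to $\mu=\lambda_0$ and to $\mu=\lambda_0+t\zeta$. Since $g(\lambda_0+t\zeta)=c+td_t(\zeta)$, we obtain
\begin{equation}\label{eq expansion}
2\{c,w,d_t(\zeta)\}+t\,Q(d_t(\zeta))w=0.
\end{equation}
Letting $t\to0$ we get $\{c,w,D(\zeta)\}=0$ for every $\zeta$. The product is linear in its third variable, so $\{w,w,c\}=\{c,w,w\}=0$. By \eqref{eq orthogonality}, $L(c,w)=0$.\smallskip

The first summand in \eqref{eq expansion} is therefore zero, and $Q(d_t(\zeta))w=0$ for all $t>0$. By \eqref{eq compression} and \eqref{eq norm convergence},
$$\varphi_n\big(Q(D(\zeta))w\big)=\lim_{t\to0}\varphi_n\{\Pi_nd_t(\zeta),w,\Pi_nd_t(\zeta)\}=0$$
for all $n$. Hence $Q(D(\zeta))w=0$ for all $\zeta$. Since $D$ is additive, polarization gives $\{D(\zeta),w,D(\eta)\}=0$ for all $\zeta,\eta\in\CC$. It follows that $\{w,w,w\}=0$, that is, $w=0$.\smallskip

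We have shown that each Lipschitz function $\varphi_ng:\CC\to\CC$ satisfies the Cauchy--Riemann equations almost everywhere, and hence in the sense of distributions. By Weyl's lemma it is entire, and by Liouville's theorem it is affine. Since the $\varphi_n$ separate points, \eqref{eq affine} follows.
\end{proof}

The two propositions combine to give our main result.

\begin{theorem}\label{t main}
Let $E$ and $F$ be JB$^*$-triples, and let $\Phi:E\to F$ be a homogeneous nonexpansive mapping such that $\Phi(x^{[3]})=\Phi(x)^{[3]}$ for all $x\in E$. Then $\Phi$ is linear and a triple homomorphism.
\end{theorem}

\begin{proof}
Fix $x\in E$ with $\Phi(x)\ne0$. Let $r\in F^{**}$ be the range tripotent of $\Phi(x)$, and put $x_n=x^{[1/3^n]}$. Cubic roots are unique, so $\Phi(x_n)=\Phi(x)^{[1/3^n]}$. Thus $\|x_n\|\to1$, and $\Phi(x_n)\to r$ in the weak$^*$ topology of $F^{**}$.\smallskip

Let $\rho$ be a normal state of $F_2^{**}(r)$. Then $\psi=\rho P_2(r)$ is a norm-one functional in $F^*$ with $\psi(r)=1$. The function $\psi\Phi$ is homogeneous and nonexpansive, and $\psi\Phi(x_n/\|x_n\|)\to1$. By Proposition \ref{p scalar} it is linear. Since normal states separate points, the mapping $P_2(r)\Phi:E\to F^{**}_2(r)$ is linear.\smallskip

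As $\Phi(x)\in F_2^{**}(r)$, it follows from \eqref{eq Peirce 2} that
$$y\mapsto Q(\Phi(x))\Phi(y)=Q(\Phi(x))P_2(r)\Phi(y)$$
is conjugate linear. The same is trivially true when $\Phi(x)=0$. Proposition \ref{p Wigner} shows that $\Phi$ is linear. Since it preserves cubes, it is a triple homomorphism.
\end{proof}

The solution to Problems 1.1 and 1.2 in \cite{BFGP15} is now immediate.

\begin{corollary}\label{c 2-local}
Every 2-local triple homomorphism between JB$^*$-triples, and in particular between C$^*$-algebras, is linear and a triple homomorphism. Every 2-local isometry between JB$^*$-triples is a linear isometric triple homomorphism.
\end{corollary}

\begin{proof}
Let $\Phi$ be a 2-local triple homomorphism. Interpolating at the pairs $(x,\lambda x)$, $(x,y)$ and $(x,x^{[3]})$, we see that $\Phi$ is homogeneous, is nonexpansive and preserves cubes. Theorem \ref{t main} applies. A 2-local isometry preserves distances, and it is a 2-local triple homomorphism by \cite[Proposition 5.5]{Ka83}.
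\end{proof}

Surjectivity cannot be added to the second conclusion, since the unilateral shift on $\ell_2$ is a 2-local isometry. We next examine the hypotheses of Theorem \ref{t main}.

\begin{remark}\label{r sharp}{\rm
$(a)$ Given $\varepsilon>0$, define $f_\varepsilon:\ell_\infty^2\to\CC$ by $f_\varepsilon(0)=0$ and
$$f_\varepsilon(x)=x_1\,\big(|x_1|/\|x\|_\infty\big)^{\varepsilon}\qquad(x=(x_1,x_2)\neq0).$$
This function is homogeneous and preserves cubes. Differentiating along segments, and using $|x_1|\le\|x\|_\infty$, we see that it is $(1+2\varepsilon)$-Lipschitz. It is not linear, because $f_\varepsilon(1,0)=1$, $f_\varepsilon(0,1)=0$ and $f_\varepsilon(1,2)=2^{-\varepsilon}$. So the Lipschitz constant $1$ is optimal.\smallskip

$(b)$ The mapping $x\mapsto(x,(1+2\varepsilon)^{-1}f_\varepsilon(x))$ is a homogeneous nonlinear isometry from $\ell_\infty^2$ into $\ell_\infty^3$. So the condition on cubes is needed even for isometries.\smallskip

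$(c)$ The radial retraction of $\CC$ onto the closed unit disc is nonexpansive, commutes with $\TT$ and preserves cubes. So homogeneity cannot be reduced to unimodular scalars.\smallskip

$(d)$ On the real space $\ell_\infty^3(\RR)$, the median of the three coordinates is real homogeneous, is nonexpansive and preserves cubes, but it is not additive. Thus Proposition \ref{p scalar} and Theorem \ref{t main} both fail over the real field.
}\end{remark}

In spite of the last example, the interpolating maps may be taken to be real linear, as long as the triples are complex. We shall need two results of T. Dang \cite[Propositions 1.1 and 2.6]{Dang92}. A surjective real linear isometry between JB$^*$-triples preserves cubes and orthogonality. If it acts between Cartan factors of rank at least two, then it is complex linear or conjugate linear, and it preserves triple products. The latter fails for Hilbert spaces, which require a separate argument.

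\begin{theorem}\label{t real linear}
Let $E$ and $F$ be JB$^*$-triples. Suppose that $\Phi:E\to F$ is 2-locally in one of the following classes:
\begin{enumerate}[$(a)$]
\item the real linear maps preserving triple products;
\item the surjective real linear isometries.
\end{enumerate}
Then $\Phi$ is real linear.
\end{theorem}

\begin{proof}
We begin with an observation which serves in both cases. Let $\beta$ be a symmetric real bilinear map on a real vector space $Z$, such that $\beta(z,z)=0$ only for $z=0$. Suppose that $\Psi:E\to Z$ is 2-locally in a class of real linear maps $T$ satisfying
\begin{equation}\label{eq Gram}
\beta(T(\lambda x),T(\mu x))=\re(\lambda\overline{\mu})\,\beta(Tx,Tx)\qquad(x\in E,\ \lambda,\mu\in\CC).
\end{equation}
We claim that
\begin{equation}\label{eq lines}
\Psi(\lambda x)=\re(\lambda)\,\Psi(x)+\im(\lambda)\,\Psi(ix)\qquad(x\in E,\ \lambda\in\CC).
\end{equation}
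Interpolation at $(x,\lambda x)$ gives $\beta(\Psi(\lambda x),\Psi(\lambda x))=|\lambda|^2\beta(\Psi(x),\Psi(x))$. Hence, if $\lambda\ne0$ and $T$ interpolates $\Psi$ at $(\lambda x,\mu x)$, then $\beta(Tx,Tx)=\beta(\Psi(x),\Psi(x))$. It follows that $\Psi$ itself satisfies \eqref{eq Gram}. If $z$ is the difference of the two sides of \eqref{eq lines}, then expanding by bilinearity gives $\beta(z,z)=0$. This proves the claim.\smallskip

$(a)$ For any mapping $T:E\to F$ write
$$T_1(x)=\tfrac12\big(T(x)-iT(ix)\big),\qquad T_2(x)=\tfrac12\big(T(x)+iT(ix)\big).$$
Suppose that $T$ is real linear and preserves triple products. Then $T_1$ is linear, $T_2$ is conjugate linear, and $T(\lambda x)=\lambda T_1x+\overline{\lambda}T_2x$. Substitute $\omega_1x,\omega_2y,\omega_3z$ in the identity $T\{x,y,z\}=\{Tx,Ty,Tz\}$, and compare Fourier coefficients on $\TT^3$. We find that $T_1$ and $T_2$ preserve triple products, and that $\{T_jx,T_ky,T_lz\}=0$ unless $j=k=l$. In particular $T_1x\perp T_2x$, so \eqref{eq Gram} holds for $\beta(a,b)=L(a,b)+L(b,a)$.

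The maps $T_1$ and $T_2$ are triple homomorphisms into $F$ and into its complex conjugate $\overline{F}$, respectively. Thus $\|T\|\le2$. Applying this bound to iterated cubes gives $\|Tx\|^{3^n}\le2\|x\|^{3^n}$ for all $n$, so $T$ is contractive.\smallskip

Consequently $\Phi$ is nonexpansive, preserves cubes and satisfies \eqref{eq lines}. It follows that $\Phi_1:E\to F$ and $\Phi_2:E\to\overline{F}$ are nonexpansive and homogeneous. Let $T$ interpolate $\Phi$ at $(x,ix)$. Both maps preserve cubes and $(ix)^{[3]}=ix^{[3]}$, so they also agree at $x^{[3]}$ and $ix^{[3]}$. Therefore
$$\Phi_j(x^{[3]})=T_j(x^{[3]})=(T_jx)^{[3]}=\Phi_j(x)^{[3]}\qquad(j=1,2).$$
Theorem \ref{t main} applies to $\Phi_1$ and $\Phi_2$, and hence $\Phi=\Phi_1+\Phi_2$ is real linear.\smallskip

$(b)$ Let $C$ be a Cartan factor in the atomic part of $F^{**}$, and let $\pi:F\to C$ be the natural triple homomorphism. These homomorphisms separate the points of $F$, so it suffices to prove that $\Psi=\pi\Phi$ is real linear.\smallskip

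Let $T:E\to F$ be a surjective real linear isometry. Then $T^{**}$ and its inverse preserve cubes and orthogonality. If a JBW$^*$-triple is the sum of two mutually orthogonal real subspaces, then each of them is the orthogonal complement of the other, and is a weak$^*$ closed ideal. So $T^{**}$ matches the weak$^*$ closed ideals of $E^{**}$ with those of $F^{**}$. It also matches tripotents and their orthogonal decompositions. The preimage $C'$ of $C$ is therefore a factor containing a minimal tripotent, that is, a Cartan factor, and it has the same rank as $C$. Moreover,
$$\pi T=U\pi',$$
where $\pi':E\to C'$ is the natural triple homomorphism and $U=T^{**}|_{C'}:C'\to C$ is a surjective real linear isometry.\smallskip

If $C$ has rank at least two, every such $U$ preserves triple products. Then $\Psi$ is real linear by part $(a)$.\smallskip

If $C$ has rank one, then $C$ and $C'$ are Hilbert spaces, and $U$ preserves the real part of the inner product. Hence $\pi T$ satisfies \eqref{eq Gram} for $\beta=\re\langle\cdot,\cdot\rangle$, and $\Psi$ satisfies \eqref{eq lines}. Furthermore, $\Psi$ is nonexpansive and preserves cubes. Fix $x\in E$ with $\Psi(x)\neq0$, put $e=\Psi(x)/\|\Psi(x)\|$, and define
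$$f(y)=\re\langle\Psi(y),e\rangle-i\re\langle\Psi(iy),e\rangle\qquad(y\in E).$$
By \eqref{eq lines}, $f$ is homogeneous. Its real part is nonexpansive, and therefore so is $f$, as we see after multiplying by a suitable $\omega\in\TT$. For $x_n=x^{[1/3^n]}$ we have $\|x_n\|\to1$ and $\Psi(x_n)=\|\Psi(x)\|^{1/3^n}e\to e$. Thus $\sup_{\|y\|\le1}|f(y)|=1$, and $f$ is linear by Proposition \ref{p scalar}.

We have proved that $y\mapsto\re\langle\Psi(y),\Psi(x)\rangle$ is real linear for every $x\in E$. Given $y,y'\in E$, the vector $\Psi(y+y')-\Psi(y)-\Psi(y')$ is then orthogonal, for the real inner product, to the real span of $\Psi(E)$. It belongs to that span, so it is zero. Hence $\Psi$ is additive, and it is real homogeneous by \eqref{eq lines}.
\end{proof}

Part $(b)$ does not contain Mori's theorem \cite[Theorem 2.5]{Mori20}, in which the interpolating isometries need not fix the origin. On the other hand, it requires no extreme points.\smallskip

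Our last result involves neither interpolation nor cubes. Recall that a \emph{retraction} of $E$ onto a subset $Y$ is a mapping $E\to Y$ which fixes every point of $Y$.

\begin{theorem}\label{t retracts}
Let $Y$ be a closed subspace of a JB$^*$-triple $E$, and let $R:E\to Y$ be a nonexpansive retraction. Then
$$P(x)=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}R(e^{i\theta}x)\,d\theta$$
defines a contractive linear projection of $E$ onto $Y$. Consequently, $Y$ is a JB$^*$-triple for the product $P\{\cdot,\cdot,\cdot\}$. If $E$ is a C$^*$-algebra and $Y$ is a C$^*$-subalgebra, then $P$ is a conditional expectation.
\end{theorem}

\begin{proof}
The mapping $P$ is a nonexpansive retraction onto $Y$ which commutes with $\TT$. Let $\psi\in Y^*$ have norm one, and choose $u_n$ in the unit ball of $Y$ with $\psi(u_n)\to1$. The function $f=\psi P$ satisfies $f(tu_n)=t\psi(u_n)$ for all $t\ge0$, so it is linear by Proposition \ref{p scalar}. Since $\psi$ was arbitrary, $P$ is linear. The last two assertions follow from the contractive projection theorem \cite{Ka84,Sta82} and from Tomiyama's theorem \cite{Tom57}.
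\end{proof}

\end{document}
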